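\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\widehat{\mathcal M}}
\newcommand{\fra}{\mathfrak a}
\newcommand{\fro}{\mathfrak o}
\newcommand{\bfO}{\mathbf O}
\newcommand{\bfX}{\mathbf X}
\newcommand{\xv}{\mathbf x}
\newcommand{\yv}{\mathbf y}
\newcommand{\ba}{{\bm\alpha}}
\newcommand{\bb}{{\bm\beta}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CFLR}{\mathit{CFLR}}
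\newcommand{\HFLR}{\mathit{HFLR}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Invariance of Real Link Floer Homology without Neck Stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof that Xiao's real link Floer homology groups are invariants of strongly invertible and doubly periodic links. Each stabilization is surrounded by blocked base points, so that its effect can be read from the corner equations of a domain. The only local curve count beyond a bigon is forced by the homology of the unknot. We also include a short proof of the required real Reidemeister--Singer theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Heegaard Floer homology was constructed by Ozsv\'ath and Szab\'o in \cite{OS1} and extended to knots and links in \cite{OS2,Ras,OS3}. A \emph{real $3$-manifold} $(Y,\tau)$ is a closed connected oriented $3$-manifold with an orientation-preserving involution whose fixed set $C$ is a non-empty link. Building on the equivariant Heegaard splittings of Nagase \cite{Nag}, Guth and Manolescu \cite{GM1} defined a Floer homology for such pairs by counting symmetric holomorphic strips. Sutured and bordered versions followed in \cite{BGX} and \cite{LO}.

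Equivariant knots entered the theory with Hendricks' work on localization \cite{Hen}. Xiao \cite{X1} then defined real link Floer homology and proved its invariance. The purpose of this paper is to give a simpler proof of her main theorem. We write $\F=\Z/2$.

\begin{theorem}[{\cite[Theorem~1.1]{X1}}]\label{thm:main}
Let $(Y,\tau)$ be a real $3$-manifold whose fixed set is connected.
\begin{enumerate}
\item Let $(L,\fra)$ be a generalized strongly invertible link with auxiliary data, having $l_f$ invariant components and $l_p$ exchanged pairs of components. Up to isomorphism, the $\F[u_1,\dots,u_{l_f},U_1,\dots,U_{l_p}]$-module $\HFLR^-(L,\fra)$ and the $\F$-vector space $\widehat{\HFLR}(L,\fra)$ depend only on the equivariant isotopy class of $(L,\fra)$.
\item Let $(L,\fro)$ be an oriented generalized doubly periodic link. Up to isomorphism, the $\F$-vector space $\widehat{\HFLR}(L,\fro)$ depends only on the equivariant isotopy class of $(L,\fro)$.
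\end{enumerate}
\end{theorem}

The proof in \cite{X1} rests on three substantial inputs. The first is the list of real Heegaard moves for sutured manifolds from \cite{BGX}, treated in detail in \cite{GM2} by equivariant Cerf theory. The second is the invariance proof of \cite{GM1}. That proof covers complexes with no blocked base point, for which stabilization invariance is a gluing theorem already in the classical case \cite[Section~10]{OS1}. The third is Zemke's neck-stretching computation of a quasi-stabilized curved complex \cite{Z1}. The later papers \cite{GM2,X2} use the same framework to obtain naturality and further versions of the theory.

We use none of these three inputs. Our starting point is that in every complex of Theorem~\ref{thm:main}, each component of the complement of the $\alpha$-curves contains a blocked base point. The Floer theory is therefore exact, with no bubbling and no curvature, and the moves can be treated as follows.
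\begin{itemize}
\item All isotopies and handleslides are handled at once. They replace $\T_\alpha$ by an isomorphic object, and they do not move the second Lagrangian, which is the fixed set of the involution on the symmetric product.
\item A $\Z/2$-stabilization can be made in a blocked region, where it changes nothing.
\item A $\{1\}$-stabilization has to stay on $C$, possibly far from any blocked region. This is the main difficulty. We bring a blocked region to it through a tube, and enclose it in a bigon whose two neighbors are blocked. One number in $\F$ then remains unknown, and the unknot shows that it is $1$.
\item Adding base points gives the cone of $U+\Phi$, where $U$ is a new variable. Such a cone is equivalent to the old complex for \emph{every} $\Phi$, so $\Phi$ need not be computed.
\end{itemize}
Besides the foundations of Floer theory listed in Convention~\ref{conv}, we quote two classical results, Theorems~\ref{thm:RS} and~\ref{thm:theta}. Neither involves an involution.

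\begin{rem}
Several ideas are borrowed. The description of real Floer homology as the Floer homology of $\T_\alpha$ with a fixed Lagrangian is from \cite{GM1}. Stabilizing next to a blocked point is the argument for $\widehat{\mathit{HF}}$ in \cite[Section~10]{OS1}, and finger moves are used for admissibility in \cite{Juh}. Corners with two opposite blocked quadrants are familiar from skein exact sequences \cite[Chapter~9]{OSS}, and mapping cones for extra base points appear in \cite{OS3,MOS}. Theorem~\ref{thm:moves} is known \cite{Nag,BGX,GM2}. Our proof of it is modeled on the tube equivalence of spanning surfaces (see \cite{BFK}), and its one equivariant step corresponds to the decomposition of the ``crossover'' in \cite{GM2}. The argument of Section~\ref{sub:fixed} appears to be new.
\end{rem}

\begin{rem}
We prove invariance of the chain homotopy type, and we allow any number of base points in (1), as \cite{X1} does. Connectedness of $C$ is never used. We do not treat the additional structures that lie outside the statement of Theorem~\ref{thm:main}: the real $\mathrm{Spin}^c$ splitting, the gradings, the full curved complex and naturality.
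\end{rem}

\subsection{Organization}
Section~\ref{sec:surfaces} shows that real Heegaard surfaces exist and are stably equivalent. Section~\ref{sec:complex} defines the chain complex and proves a lemma on disconnected domains. Section~\ref{sec:invariance} treats the moves and proves Theorem~\ref{thm:main}.

\section{Real Heegaard surfaces for equivariant links}\label{sec:surfaces}

\subsection{Strongly invertible and doubly periodic links}
An oriented $\tau$-invariant link is \emph{generalized strongly invertible} if $\tau$ reverses its orientation. Each invariant component then meets $C$ twice. From the auxiliary data $\fra$ of \cite{X1} we need only the orientation and the labeling of these two points by $O$ and $X$. The link is \emph{generalized doubly periodic} if it avoids $C$ and $\tau$ preserves its orientation. One definition covers both cases.

\begin{defn}
A \emph{marked link} $(L,P,Z)$ consists of
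\begin{itemize}
\item a non-empty $\tau$-invariant link $L$;
\item a finite invariant set $P\subset L$ of \emph{base points}, containing $L\cap C$ and cutting $L$ into arcs, which are alternately called \emph{$\alpha$-arcs} and \emph{$\beta$-arcs}, the two kinds being exchanged by $\tau$;
\item an invariant subset $Z\subset P$ of \emph{blocked} base points, containing an end of every arc.
\end{itemize}
Its \emph{base ring} $\cR$ is the polynomial ring over $\F$ with a variable $t_{[q]}$ for each orbit $[q]$ in $P\setminus Z$.
\end{defn}

\begin{example}\label{ex:marked}
Let $P=\bfO\cup\bfX$ alternate along $L$, with the $\alpha$-arcs running from $\bfX$ to $\bfO$. In the strongly invertible case we require $\tau$ to preserve $\bfO$ and $\bfX$, with labels on $C$ given by $\fra$, and we take $Z=\bfX$. In the doubly periodic case we require $\tau(\bfO)=\bfX$, and we take $Z=P$. The marking is \emph{minimal} if each component has two base points.
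\end{example}

\subsection{Tubing and stabilization}
Fix a marked link. We call $\tau(A)$ the \emph{mirror} of a subset $A$.

\begin{defn}
A \emph{dividing surface} is a closed connected invariant surface $S$ that meets $L$ transversely in exactly $P$ and splits $Y$ as $W\cup_S\tau W$, with the $\alpha$-arcs in $W$. It necessarily contains $C$. It is a \emph{real Heegaard surface} if $W$ is a handlebody in which the $\alpha$-arcs form a trivial tangle.

Let $\Gamma$ be a finite set of disjoint properly embedded arcs in $W\setminus L$ with $\Gamma\cap\tau\Gamma=\emptyset$. \emph{Tubing} along $\Gamma$ gives the dividing surface
\[S(\Gamma)=\partial\big((W\setminus\nu\Gamma)\cup\nu(\tau\Gamma)\big),\]
where $\nu$ denotes a thin neighborhood.
\end{defn}

Tubing along one small boundary-parallel arc is a \emph{$\Z/2$-stabilization}. A \emph{$\{1\}$-stabilization} at $p\in C\setminus P$ is an equivariant connected sum at $p$ with the torus $\{|z|=|w|\}\subset S^3$, where $S^3$ has the involution $(z,w)\mapsto(w,z)$ and either orientation. The new torus carries a curve $\alpha_c$ that bounds a disk on the $W$ side. This curve meets its mirror $\beta_c$, and also $C$, in a single point $c$. The fixed circle is a $(1,1)$-curve on the torus, so the framing of $C$ given by the surface changes by $\pm1$, and both signs occur.

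Call two real Heegaard surfaces \emph{equivalent} if they are related by these stabilizations, their inverses, and isotopies through dividing surfaces. Such an isotopy extends to an equivariant isotopy of $(Y,L,P)$.

\begin{theorem}\label{thm:moves}
Every marked link has a real Heegaard surface, and any two are equivalent.
\end{theorem}

We deduce this from the ordinary Reidemeister--Singer theorem. Let $W$ be a compact connected oriented $3$-manifold with connected boundary, and let $T\subset W$ be a non-empty tangle of arcs. A \emph{tunnel system} is a finite set $\Gamma$ of disjoint properly embedded arcs in $W\setminus T$ such that $T$ is a trivial tangle in a handlebody $W\setminus\nu\Gamma$. Equivalently, $\Gamma$ is the set of cores of the $1$-handles in a decomposition of the tangle exterior into $1$- and $2$-handles, built on $\partial W\setminus\nu T$.

\begin{theorem}[Relative Reidemeister--Singer; see {\cite[Section~2]{Juh}}, \cite{JTZ}]\label{thm:RS}
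Tunnel systems exist. Any two are related by isotopies in $W\setminus T$, slides of an end of one arc over another arc, and insertions or deletions of small boundary-parallel arcs.
\end{theorem}

For a dividing surface $S$ we apply this with $T=L\cap W$. A generic tunnel system $\Gamma$ is disjoint from its mirror. Then $S(\Gamma)$ is a real Heegaard surface, since it bounds the handlebody $W\setminus\nu\Gamma$ with $1$-handles added.

\begin{lem}\label{lem:tunnels}
The equivalence class of $S(\Gamma)$ does not depend on the tunnel system $\Gamma$. If $S$ is obtained by tubing a real Heegaard surface $\Sigma$, then this class contains $\Sigma$.
\end{lem}

\begin{proof}
Follow a generic sequence of the moves in Theorem~\ref{thm:RS}. Two distinct ends never become mirrors of each other, since that has codimension two. Slides, insertions and deletions take place away from $C$, and they change $S(\Gamma)$ by isotopies and $\Z/2$-(de)stabilizations. The only other event is that one end crosses $C$ along a short segment $e$.

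Let $\Gamma_-$ and $\Gamma_+$ be the systems just before and after this event. Make a $\{1\}$-stabilization $S'$ of $S$ next to $e$. Slide the crossing of $\alpha_c$ with $C$ along $C$ until $\alpha_c$ contains $e$. The end can now travel along $\alpha_c\setminus e$ instead of $e$, and this route avoids $C$. Since $\alpha_c$ bounds a disk missing $L$ and the other arcs, the two routes produce arcs that are isotopic relative to their ends. Thus $\Gamma_-$ is isotopic to $\Gamma_+$ through systems disjoint from their mirrors, and $S'(\Gamma_-)$ is isotopic to $S'(\Gamma_+)$. These surfaces are $\{1\}$-stabilizations of $S(\Gamma_-)$ and $S(\Gamma_+)$, which proves the first claim.

Now let $S=\Sigma(\Gamma_0)$, and let $W$ be the side of $\Sigma$ containing the $\alpha$-arcs. Choose a generic tunnel system $\Gamma$ for $W\setminus\nu\Gamma_0$ whose ends avoid the tubes and their mirrors. Then $\Gamma$ is a tunnel system for $S$, the union $\Gamma_0\cup\Gamma$ is one for $\Sigma$, and $S(\Gamma)=\Sigma(\Gamma_0\cup\Gamma)$. The empty set is also a tunnel system for $\Sigma$, so the first claim gives the second.
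\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moves}]
Near $L\cup C$, choose a function $f$ with $f\circ\tau=-f$ that is negative on the $\alpha$-arcs, has simple zeros along $L$, and has $df\neq0$ along $C$. Extend it to an odd function on $Y$, and perturb it away from $L\cup C$ to make $0$ a regular value. Joining the components of $f^{-1}(0)$ by mirror pairs of tubes gives a dividing surface. Tubing along a tunnel system then gives a real Heegaard surface.

Let $\Sigma_0=\partial W_0$ and $\Sigma_1=\partial W_1$ be real Heegaard surfaces. We first make them transverse. Their inward normals give two framings of $C$. At a point of $P\cap C$ both normals lie in the open half-plane determined by the $\alpha$-arc. Hence the framings have a relative winding number on each component of $C\setminus P$, and $\{1\}$-stabilizations make all these numbers zero. We can then rotate $\Sigma_1$ about $C$ until it makes a small non-zero angle with $\Sigma_0$ all along $C$. As $\tau$ acts freely elsewhere, a generic equivariant perturbation fixing $C\cup P$ makes the surfaces transverse.

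Set $B=\Sigma_0\cap\Sigma_1$, $Q=W_0\cap\tau W_1$ and $A_i=\Sigma_i\cap Q$. Then
\[\partial Q=A_0\cup_BA_1,\qquad Q\cap\tau Q=B,\qquad \Sigma_i=A_i\cup_B\tau A_i,\qquad Q\cap L=P\subset B.\]
The surfaces $\Sigma_i$ are connected and they meet, so every component of $Q$ touches both $A_0$ and $A_1$. Therefore $Q$ can be built from $A_0$ with $1$- and $2$-handles only. Let $A\subset Q$ be the middle level, with $\partial A=B$. After smoothing along $B$, the union $S=A\cup\tau A$ is a dividing surface. Up to isotopy, it is $\Sigma_0$ tubed along the cores of the $1$-handles, and it is also $\Sigma_1$ tubed along the mirrors of the cocores of the $2$-handles. Lemma~\ref{lem:tunnels} shows that $\Sigma_0$ and $\Sigma_1$ are equivalent.
\end{proof}

\section{Real link Floer chain complex}\label{sec:complex}

\subsection{Admissible diagrams}
Let $\Sigma=\partial W$ be a real Heegaard surface, and put $R=\tau|_\Sigma$.

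\begin{defn}
An \emph{attaching system} is a set $\ba$ of disjoint curves in $\Sigma\setminus P$ bounding disjoint disks in $W\setminus L$ that cut $W$ into balls, each containing one unknotted $\alpha$-arc. We assume that $\ba$ is transverse to $\bb=R(\ba)$, and call $\cH=(\Sigma,\ba,\bb,P,R)$ a \emph{real Heegaard diagram}.

Consider finitely many attaching systems in general position. Their curves and mirrors cut $\Sigma$ into \emph{regions}, and a region is \emph{blocked} if it meets $Z$. A \emph{domain} $D$ is an integer combination of regions, and $D(q)$ is its multiplicity at $q$. It is \emph{allowed} if it is non-negative and vanishes on $Z$, and \emph{periodic} if its boundary is a combination of entire curves. The collection is \emph{admissible} if its only allowed periodic domain is zero.
\end{defn}

Replacing $D$ by $D+R(D)$ shows that admissibility can be tested on $R$-invariant domains. Note also that each component of $\Sigma\setminus\ba$ contains a blocked base point.

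\begin{lem}\label{lem:fingers}
Finger moves in $\Sigma\setminus P$ make any attaching system $\ba$ admissible. Given admissible systems $\ba^0$ and $\ba^1$, the moves can be chosen so that both pairs $(\ba^i,\ba)$ are admissible.
\end{lem}

\begin{proof}
From each side of each curve of $\ba$, push a finger through the adjacent component of $\Sigma\setminus\ba$ until it almost reaches a blocked base point. Let all fingers and their mirrors approach these points from distinct directions. Now each curve of $\ba\cup\bb$ has a blocked region on its left at one place and on its right at another. Its coefficient in the boundary of an allowed periodic domain is thus both non-negative and non-positive. Such a domain is therefore a periodic domain of $\ba^i$ alone, or is constant. In either case it is zero.
\end{proof}

\begin{convention}\label{conv}
Fix an admissible collection, with $m$ curves in each system.
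\begin{itemize}
\item Choose a complex structure $j$ on $\Sigma$ for which $R$ is antiholomorphic. Put $M=\Sym^m(\Sigma)$ and $J_0=\Sym^m(j)$. Let $\T_\alpha\subset M$ be the product of the curves of $\ba$, and let $M^R$ be the fixed set of $R$ on $M$.

\item \emph{Generators} are the points of $\T_\alpha\cap M^R=(\T_\alpha\cap\T_\beta)^R$. \emph{Strips} have boundary on $\T_\alpha$ and $M^R$. By reflection they correspond to symmetric strips between $\T_\alpha$ and $\T_\beta$ \cite[Section~2.1]{GM1}. The domain of a strip, or of any polygon with one side on $M^R$, means the domain of its double. A polygon with all sides on $\alpha$-tori and ordinary domain $D$ is assigned $D+R(D)$. The index of a strip is determined by its ends and its domain \cite[Section~2.3]{GM1}, \cite{Lip}.

\item Admissibility gives an area form for which all periodic domains vanishing on $Z$ have area zero \cite[Lemma~4.12]{OS1}. Smoothing the product form near the diagonal gives a K\"ahler form on $M$ \cite[Section~7]{Per}. We average both forms to make them anti-invariant under $R$. Then the tori and $M^R$ are Lagrangian, and the energy of a polygon is proportional to the area of its domain. We count only polygons whose domains vanish on $Z$, so the energy depends only on the vertices.

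\item Almost complex structures are generic small perturbations of $J_0$, depending on the point of the source. By Gromov compactness, curves of bounded energy then have non-negative domains, as they do for $J_0$.
\end{itemize}
\end{convention}

No bubbling occurs. Indeed, a sphere, or a disk with boundary on $M^R$, has a positive multiple of $\Sigma$ as its domain. A disk with boundary on $\T_\alpha$ covers a component of $\Sigma\setminus\ba$. Each of these has positive multiplicity at a point of $Z$, which no other component of a limit curve can cancel. So the usual constructions for exact Lagrangians apply: continuation maps, products, associativity and units (see \cite{Sei}). We weight a polygon with domain $D$ by the monomial $t^D=\prod_{[q]}t_{[q]}^{D(q)}$.

\begin{defn}
For an admissible diagram $\cH$, let $\CFLR(\cH)$ be the free $\cR$-module on the generators, with differential
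\[\partial\xv=\sum_{\yv}\sum_D\#\cM(D)\,t^D\,\yv .\]
Here $D$ runs over allowed domains of index one from $\xv$ to $\yv$, and $\#\cM(D)\in\F$ counts strips modulo translation.
\end{defn}

The sum is finite and $\partial^2=0$. By continuation, the homotopy type is independent of $j$ and of the perturbation.

\begin{rem}
For the markings of Example~\ref{ex:marked}, these are the complexes $\CFLR^-$ and (for minimal periodic markings) $\widehat{\CFLR}$ of \cite[Section~2]{X1}, summed over real $\mathrm{Spin}^c$ structures. There each summand is computed in a strongly admissible diagram, because the construction passes through the complex with no blocked points. The groups are the same: finger moves preserve strong admissibility, so any diagram is isotopic to one that is admissible in both senses, and isotopies respect the splitting.
\end{rem}

We will use the \emph{corner equation}. Let $D$ be a domain from $\xv$ to $\yv$, and let $v\in\ba\cap\bb$. Write $d_1,\dots,d_4$ for the multiplicities around $v$ in cyclic order, beginning with a quadrant in which a bigon could start. Then
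\begin{equation}\label{eq:corner}
d_1+d_3-d_2-d_4=[v\in\xv]-[v\in\yv],
\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise. For a periodic domain the right side is zero.

\subsection{Split domains}
Let $N\subset\Sigma$ be a compact invariant subsurface whose boundary avoids $\ba\cap\bb$ and is transverse to the curves. An allowed domain is \emph{split} if it vanishes along $\partial N$. We then write it as $D_{\inn}+D_{\out}$. We call $D_{\inn}$ \emph{elementary} if it is one region, or a mirror pair of regions, with multiplicity one. The points of $M$ with no coordinate on $\partial N$ form the open set
\[\Omega=\bigsqcup_k\Sym^k(\operatorname{int}N)\times\Sym^{m-k}(\Sigma\setminus N),\]
in which each component of either Lagrangian is a product.

\begin{lem}\label{lem:split}
There is a compact set $K\subset\Omega$ that contains every strip with split domain, for all $J$ near $J_0$. Fix a regular $J_{\out}$ near $J_0$ on the outer factors. Let $J$ be regular and sufficiently close to $J_0\times J_{\out}$ near $K$. Then the following hold for split domains $D$ of index one.
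\begin{enumerate}
\item[(a)] If $D_{\inn}=0$, then $\#\cM(D)$ is the count of $J_{\out}$-strips with domain $D_{\out}$.
\item[(b)] If $D_{\inn}$ has index one and $D_{\out}\neq0$, then $\#\cM(D)=0$.
\item[(c)] If $D_{\inn}$ is elementary and $D_{\out}=0$, then $\#\cM(D)$ depends only on the part of the diagram inside $N$.
\end{enumerate}
\end{lem}

\begin{proof}
A doubled $J_0$-strip amounts to a branched cover of the strip together with a holomorphic map to $\Sigma$. On each component, this map is either constant with value in $\ba\cap\bb$, or open on the interior. Its image therefore lies in the union of $\ba\cap\bb$ and the closed support of the domain. So all $J_0$-strips with split domain, broken or not, lie in a compact subset of $\Omega$. By Gromov compactness, a compact neighborhood $K$ of that subset works for all $J$ near $J_0$.

A product structure near $K$ extends over $M$ by a cut-off. For such a structure, a strip with split domain is a pair of strips, and the indices add. In (a) the inner strip is constant, so the moduli space is the outer one. It is regular and has no broken limits, so its count survives a small perturbation. In (b) the outer part would be non-constant of index zero. The regular $J_{\out}$ has no such strip, broken or not, and emptiness also survives a small perturbation. In (c) the domain cannot break, so the count is the same for all regular $J$ near $J_0$. We may compute it with a product structure whose inner factor is regular.
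\end{proof}

\section{Invariance}\label{sec:invariance}

\begin{theorem}\label{thm:marked}
The homotopy type of $\CFLR(\cH)$ over $\cR$ depends only on the marked link.
\end{theorem}

By Theorem~\ref{thm:moves}, this follows from Propositions~\ref{prop:curves}, \ref{prop:free} and~\ref{prop:fixed} below.

\subsection{Changing the attaching curves}
We recall the fact behind classical handleslide invariance. Consider a trivial tangle in a handlebody. Block one end of each arc, and give each other end $q$ a variable $U_q$ of degree $-2$. Two attaching systems for this tangle form a diagram of an unlink in a connected sum of copies of $S^1\times S^2$.

\begin{theorem}[{\cite[Section~9]{OS1}}, \cite{OS3}; see also {\cite[Section~9]{JTZ}}, \cite{Z2}]\label{thm:theta}
If the diagram formed by $\ba$ and $\ba'$ is admissible, its link Floer homology has a unique non-zero class $\Theta_{\alpha\alpha'}$ of top Maslov degree. For an admissible triple, the triangle product satisfies $\Theta_{\alpha\alpha'}\cdot\Theta_{\alpha'\alpha''}=\Theta_{\alpha\alpha''}$. If $\ba'$ is a small Hamiltonian translate of $\ba$, then $\Theta_{\alpha\alpha'}$ is the unit.
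\end{theorem}

\begin{prop}\label{prop:curves}
Any two admissible attaching systems on the same real Heegaard surface give homotopy equivalent complexes.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:fingers}, it suffices to compare $\ba$ and $\ba'$ when they form an admissible pair. Choose one blocked end of each $\alpha$-arc. A periodic domain of the unlink diagram has equal multiplicities at the two ends of each arc, so that diagram is admissible in the sense of Theorem~\ref{thm:theta}. On polygons bounded by $\alpha$-tori, our weights come from the classical ones by the substitution
\[U_q\mapsto0\quad(q\in Z),\qquad U_q\mapsto t_{[q]}\quad(q\notin Z\cup C),\qquad U_q\mapsto t_{[q]}^2\quad(q\in C\setminus Z).\]
Thus $\Theta_{\alpha\alpha'}$ and $\Theta_{\alpha'\alpha}$ are mutually inverse over $\cR$. Counting triangles with third side on $M^R$ turns them into chain maps between the two complexes. By associativity, both composites are homotopic to multiplication by a unit class, hence to the identity.
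\end{proof}

From now on we may choose any convenient admissible diagram on each surface.

\subsection{$\Z/2$-stabilization}

\begin{prop}\label{prop:free}
A $\Z/2$-stabilization does not change the homotopy type of the complex.
\end{prop}

\begin{proof}
The interior of $\Sigma/R$ is connected. So we can move the stabilization, without crossing $C$, into a small disk next to a blocked base point. In an admissible diagram on $\Sigma$, this disk and its mirror lie in blocked regions. Stabilizing replaces each disk by a punctured torus containing two curves that meet once. Generators and allowed domains of the two diagrams correspond, and all these domains vanish on the tori. Lemma~\ref{lem:split}(a) identifies the differentials.
\end{proof}

\subsection{$\{1\}$-stabilization}\label{sub:fixed}

\begin{prop}\label{prop:fixed}
A $\{1\}$-stabilization does not change the homotopy type of the complex.
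\end{prop}

By a \emph{symmetric bigon} we mean an invariant bigon region $\Delta$, containing no base point, whose initial and final vertices $v_+$ and $v_-$ lie on $C$. A $\{1\}$-stabilization inside $\Delta$ adds the curves $\alpha_c,\beta_c$ and turns $\Delta$ into a single region $\Delta'$. Both $\Delta$ and $\Delta'$ are elementary domains.

\begin{lem}\label{lem:count}
The domains $\Delta$ and $\Delta'$ have index one, and $\#\cM(\Delta)=\#\cM(\Delta')=1$.
\end{lem}

\begin{proof}
All symmetric bigons have the same oriented equivariant neighborhood. By Lemma~\ref{lem:split}(c), we may therefore compute in one diagram. Take the square torus with $R(a,b)=(b,a)$, with $\alpha$ the horizontal edge and $\beta$ the vertical edge. Put two blocked base points on the diagonal $C$. This is a diagram of the unknot. It has one generator, so its homology has rank one.

Push a finger of $\alpha$ just across the diagonal between the two base points, and move $\beta$ symmetrically. The new diagram has three generators and three regions. One region is a symmetric bigon $\Delta$, and each of the other two contains a base point. So only $\Delta$ can contribute to the differential. By Proposition~\ref{prop:curves} the homology still has rank one. Hence $\Delta$ has index one and count $1$.

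Now stabilize both diagrams at a point of $\Delta$. They still have one and three generators respectively, and the only unblocked region of the second is $\Delta'$. The same argument applies.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
\draw[dashed] (0,-1.2)--(0,1.2) node[above]{$C$};
\draw[blue,thick] (-0.9,0) ellipse (1.4 and 0.7);
\draw[red,thick] (0.9,0) ellipse (1.4 and 0.7);
\fill[gray!40] (-1.5,0) circle (0.22);
\fill[gray!40] (1.5,0) circle (0.22);
\draw[red,thick] (-1.72,0)--(-2.8,0) node[left]{$\alpha_1$};
\draw[blue,thick] (1.72,0)--(2.8,0) node[right]{$\beta_1$};
\node[blue] at (-1.3,0.95){$\beta_0$};
\node[red] at (1.3,0.95){$\alpha_0$};
\node at (-0.23,0){$\Delta$};
\node at (-0.9,0){$0$};
\node at (0.9,0){$0$};
\begin{scope}[xshift=7cm]
\draw[dashed] (0,-1.2)--(0,-0.1);
\draw[dashed] (0,0.4)--(0,1.2) node[above]{$C$};
\draw[blue,thick] (-1.5,0) circle (0.85);
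\draw[red,thick] (-0.5,0) circle (0.85);
\draw[blue,thick] (0.5,0) circle (0.85);
\draw[red,thick] (1.5,0) circle (0.85);
\foreach \x/\l in {-1.95/z',-1/o,0/z,1/\tau o,1.95/\tau z'}
 {\fill (\x,-0.05) circle (0.04) node[above]{$\l$};}
\end{scope}
\end{tikzpicture}
\caption{Left: the bigon of Lemma~\ref{lem:bigon}. The gray disks are feet of tubes, and $0$ marks a blocked region. Right: adding base points next to a point $z\in C$.}
\label{fig}
\end{figure}

\begin{lem}\label{lem:bigon}
Let $p\in C\setminus P$. After a $\Z/2$-stabilization away from $p$, there is an admissible diagram in which $p$ lies in a symmetric bigon, and the regions across both edges of this bigon are blocked.
\end{lem}

\begin{proof}
Lift an embedded arc in $\Sigma/R$ to an arc from a blocked base point $z$ to $p$, whose interior avoids $P$, $C$ and its own mirror. Choose an attaching system and push it off this arc, across the end $p$. Make it admissible by fingers that avoid the arc, as in Lemma~\ref{lem:fingers}. Shorten the arc slightly at both ends and call the result $\delta$.

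Push the interior of $\delta$ into $W$ and tube along it. Since $\delta\cap R\delta=\emptyset$, we can shrink $\delta$ within itself, so this is a $\Z/2$-stabilization. Let $\beta_0$ be the meridian of the tube, placed around the foot near $p$. Let $\alpha_1$ run along $\delta$ and back over the tube. Put $\alpha_0=R\beta_0$ and $\beta_1=R\alpha_1$. Since $\delta$ misses $\ba$, the set $\ba\cup\{\alpha_0,\alpha_1\}$ is an attaching system.

Between its other foot and $\beta_0$, the tube meets no curve except for one lengthwise segment of $\alpha_1$. So the region on the tube side of $\beta_0$ contains $z$. Likewise, the region on the tube side of $\alpha_0$ contains $Rz$. The curves $\alpha_0$ and $\beta_0$ face each other across $p$, with nothing between them. Push them together until they overlap in a bigon $\Delta$ around $p$, as in Figure~\ref{fig}. The regions across its edges are blocked.

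It remains to check admissibility. By \eqref{eq:corner}, an allowed periodic domain vanishes on all quadrants at the vertices of $\Delta$, so $\alpha_0$ and $\beta_0$ do not occur in its boundary. Neither do $\alpha_1$ and $\beta_1$, since along the tubes they have blocked regions on both sides. The domain thus comes from the original diagram, and is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Let the stabilization take place at $p$. By Proposition~\ref{prop:free}, we may perform the $\Z/2$-stabilization of Lemma~\ref{lem:bigon} on both surfaces. So it suffices to compare the diagram $\cH$ of that lemma with the diagram $\cH'$ obtained by stabilizing in a small disk $E\subset\Delta$. Generators correspond by $\xv\mapsto\xv\cup\{c\}$, and domains correspond by replacing $\Delta$ with $\Delta'$. In particular, $\cH'$ is admissible.

Let $D$ be an allowed domain from $\xv$ to $\yv$ in either diagram. Write $d$ for its multiplicity on $\Delta$ or $\Delta'$, and $d_\pm$ for its multiplicity on the opposite quadrant at $v_\pm$. The remaining quadrants are blocked, so \eqref{eq:corner} gives
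\[d+d_+=[v_+\in\xv]-[v_+\in\yv],\qquad d+d_-=[v_-\in\yv]-[v_-\in\xv].\]
There are thus two cases.

If $d=0$, then $D$ is split along $\partial E$. By Lemma~\ref{lem:split}(a), it has the same count in both diagrams.

Otherwise $d=1$ and $d_+=d_-=0$. Then $D$ is split along the boundary of a disk $N$ slightly larger than $\Delta$, and $D_{\inn}$ is $\Delta$ or $\Delta'$. By Lemmas~\ref{lem:split}(b) and~\ref{lem:count}, such domains contribute, in both diagrams, exactly the map that replaces $v_+$ by $v_-$.

Finally, we check that one choice of almost complex structures serves both cases. Fix a regular $J_{\out}$ for the complement of $N$, which is common to the two diagrams. On $\cH$ take $J$ close to $J_0\times J_{\out}$. On $\cH'$, the first case asks for a structure close to $J_0\times J$ on one compact set, and the second asks for one close to $J_0\times J_{\out}$ on another. These prescriptions agree on the overlap if $J$ equals $J_0\times J_{\out}$ on a large enough compact subset of the set $\Omega$ associated with $N$. We take $J$ to be a sufficiently small generic perturbation of such a structure, and patch. The two complexes are then isomorphic.
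\end{proof}

This completes the proof of Theorem~\ref{thm:marked}.

\subsection{Adding base points}
Consider a strongly invertible marking, and let $z\in\bfX$. If $z\notin C$, replace $z$ by three consecutive base points $z',o,z''$, and do the same at $\tau z$. If $z\in C$, replace it by $z',o,z,\tau o,\tau z'$. In both cases $o$ and $\tau o$ belong to $\bfO$, and the other points belong to $\bfX$. The base ring becomes $\cR[U]$, where $U=t_{[o]}$.

\begin{prop}\label{prop:basepoints}
The complexes of the old and new markings are homotopy equivalent over $\cR$.
\end{prop}

\begin{proof}
Start with an admissible diagram for the old marking, with complex $\cC$. Let $N$ be the union of a small disk around $z$ and its mirror. Perturb $L$ so that it zigzags through $N$, with the new base points along a segment. In the diagram, this adds a circle around each pair of consecutive new base points, of type $\alpha$ or $\beta$ according to the arc joining them. Consecutive circles meet twice, and the others are disjoint; see Figure~\ref{fig}.

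The first circle meets only the second. They bound a lens containing $o$, which is a bigon from $v_+$ to $v_-$. So every new generator is an old one together with either $\{v_+,Rv_+\}$ or $\{v_-,Rv_-\}$.

Let $D$ be an invariant allowed domain from $\xv$ to $\yv$. Let $\ell$ be its multiplicity on the lens, and $e$ its multiplicity on the region surrounding the chain of circles. If $z\notin C$, put $s=e$. If $z\in C$, let $s$ be the multiplicity inside the second circle and outside the others. In that case the two crossings on $C$ belong to no generator, so \eqref{eq:corner} gives $e=2s$. In both cases, the corner equation at $v_+$ reads
\[\ell+s=[v_+\in\xv]-[v_+\in\yv].\]
The right side cannot be $-1$. If it is $0$, then $D$ vanishes on $N$ and is an allowed domain of the old diagram. In particular, the new diagram is admissible. If it is $1$, then either $\ell=0$, so that $t^D$ does not involve $U$, or $D$ is split and $D_{\inn}$ is the lens together with its mirror. This pair of lenses has index one and count $1$, by the Riemann mapping theorem. By Lemma~\ref{lem:split}, the new complex is
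\[\operatorname{Cone}\big(U+\Phi\colon\cC[U]\longrightarrow\cC[U]\big)\]
for some $\cR$-linear endomorphism $\Phi$ of $\cC$.

Include $\cC$ as the constant polynomials in the target. The quotient complex is the cone of $U+\Phi\colon\cC[U]\to\cC[U]/\cC$. This map sends $U^ka$ to $U^{k+1}a$ plus terms of lower degree in $U$, so it is an isomorphism. The inclusion is thus split as a map of $\cR$-modules and has contractible quotient, so it is a homotopy equivalence.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Admissible diagrams exist by Theorem~\ref{thm:moves} and Lemma~\ref{lem:fingers}. An equivariant isotopy of links extends to an equivariant ambient isotopy, which carries diagrams to identical diagrams. So we may fix $L$, and we may slide the base points off $C$ equivariantly along it.

For (1), set $\cR_0=\F[u_1,\dots,u_{l_f},U_1,\dots,U_{l_p}]$. Here $u_i$ belongs to the fixed $O$ on the $i$-th invariant component, and $U_j$ belongs to a chosen orbit of $O$'s on the $j$-th exchanged pair. Up to sliding, the minimal marking is unique. Every other marking, with its chosen orbits, is obtained from it by repeatedly adding base points as above. By Theorem~\ref{thm:marked} and Proposition~\ref{prop:basepoints}, the homotopy type of $\CFLR(\cH)$ over $\cR_0$ depends only on $(L,\fra)$. Hence so do
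\[\HFLR^-(L,\fra)=H_*\big(\CFLR(\cH)\big)\qquad\text{and}\qquad\widehat{\HFLR}(L,\fra)=H_*\big(\CFLR(\cH)\otimes_{\cR_0}\F\big),\]
where all variables act on $\F$ by zero.

For (2), the group $\widehat{\HFLR}(L,\fro)$ is the homology of $\CFLR(\cH)$ for a minimal marking with every base point blocked. This marking is unique up to sliding, so Theorem~\ref{thm:marked} applies.
\end{proof}

\end{document}
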